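# Generators of the automorphism group of a quartic Hessian surface: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgachev and Keum found generators of the group of birational automorphisms of the Hessian surface of a general cubic surface by embedding its Picard lattice in $II^{1,25}$. We prove their theorem without the Leech lattice, the Torelli theorem or a computer. Divisor classes are written as pairs of weightings of the complete graph on five vertices. The theorem then follows from the Hodge index theorem and a list of six small weighted graphs.

## 0. Introduction

Let $S$ be a nonsingular complex cubic surface with a Sylvester pentahedron, let $H$ be its Hessian quartic, and let $X$ be the minimal resolution of $H$. Then $X$ is a K3 surface and $\mathrm{Bir}(H)=\mathrm{Aut}(X)$. For general $S$ the Picard number of $X$ is 16. Dolgachev and Keum [DK, Theorem 8.8] proved that in this case $\mathrm{Aut}(X)$ is generated by the Enriques involution, the ten projections from the nodes, and $15+12$ inversions of elliptic pencils. Their proof follows Kondō's treatment of Jacobian Kummer surfaces [Ko]. It uses the discriminant form of the Picard lattice, an embedding in $II^{1,25}$, Conway's theorem on the reflection group of that lattice, results of Borcherds, an enumeration of Leech roots, and the Torelli theorem. Shimada [Sh] repeated this calculation by computer. Arguments without the Leech lattice were given for related Enriques surfaces by Mukai and Ohashi [MO] and by Allcock and Dolgachev [AD]. They rest on Vinberg's criterion for a Coxeter polytope in dimension 9 and do not treat the K3 cover.

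Our proof works in $\mathrm{Pic}(X)\otimes\mathbb R$. Let $\Delta$ be the sum of the twenty curves on $X$ that come from the edges and vertices of the pentahedron. Take a class $x$ in the $\mathrm{Aut}(X)$-orbit of $\Delta$ whose degree $x\cdot\Delta$ cannot be lowered by the group generated by the involutions above. Since $x$ is ample, $x-\Delta$ lies in the cone of classes that meet the twenty curves non-negatively. Up to symmetry this cone has six extremal rays. Three of them correspond to the three kinds of generators, and two more are sums of these rays and curves, so $x$ is non-negative on all five. If it is also non-negative on the sixth, then $x\cdot(x-\Delta)\ge0$, and the Hodge index theorem gives $x=\Delta$. A short separate estimate shows that $x$ cannot be negative on the sixth.

The generators, the 64 classes attached to them, and the product $f\circ p\circ p$ used in Section 4 are those of [DK]. Minimizing the degree in an orbit is the last step of both [Ko] and [DK]. The description of a projection as a transposition times a reflection appears, for the Enriques quotient, in [Do] and [AD]. We prove all of these again. The new part is Section 5, which takes the place of the Leech lattice.

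## 1. Some classical facts

Facts (1)–(4) can be found in [AD, Section 2]. Indices run from 1 to 5.

1. $H$ is the quartic $\sum a_i/y_i=0$ in the hyperplane $\sum y_i=0$ of $\mathbb P^4$, where all $a_i\neq0$. The planes $y_i=0$ are the *faces* of the pentahedron.

2. $H$ contains the ten lines $L_{ij}:y_i=y_j=0$. Its singularities are ten ordinary nodes $P_{ij}$, where $P_{ij}$ is the point whose only nonzero coordinates are $y_i,y_j$.

3. Let $T_{ij}\subset X$ be the proper transform of $L_{ij}$, and let $N_{ij}$ be the exceptional curve over $P_{ij}$. These are *the twenty curves*. We have $T_{ij}\cdot N_{kl}=1$ if $\{i,j\}\cap\{k,l\}=\emptyset$. All other pairs of distinct curves among them are disjoint. The face $y_i=0$ cuts out the divisor
$$\eta=\sum_{j\ne i}T_{ij}+\sum_{k,l\neq i}N_{kl}.$$

4. The map $y_i\mapsto a_i/y_i$ induces the *Enriques involution* $\tau$ of $X$. It interchanges $T_{ij}$ and $N_{ij}$.

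Projection from $P_{ij}$ defines a morphism $X\to\mathbb P^2$ of degree 2. Its covering involution is denoted by $p_{ij}$.

We also use three standard facts.

5. (Hodge index theorem.) Suppose that real classes $x,x'$ have non-negative squares and positive degree with respect to an ample class. Then $x\cdot x'\ge\sqrt{x^2\,x'^2}$, with equality only if they are proportional.

6. A divisor on a K3 surface that has the shape and multiplicities of a reducible Kodaira fibre is a fibre of an elliptic pencil [PS, §3].

7. The inversion of an elliptic pencil with a zero section acts by $-1$ on the group of simple components of each fibre [Si, IV.9]. Thus it acts on a cycle $I_n$ as the reflection fixing the component met by the zero section. It preserves every component of a fibre of type $I_0^*$ or $I_2^*$, and of a fibre with two components.

**Throughout the paper we assume that $X$ has Picard number 16.**

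## 2. The Picard lattice

Put $V=\mathrm{Pic}(X)\otimes\mathbb R$. Regard the pairs $ij$ as the edges of the complete graph $K_5$. For a real weighting $w$ of the edges, put $w_i=\sum_{j\ne i}w_{ij}$. Call $w$ *regular* if $w_i$ does not depend on $i$.

The *coordinates* of $x\in V$ are the twenty numbers
$$t_{ij}=x\cdot T_{ij},\qquad n_{ij}=x\cdot N_{ij}.$$
We put $s=t+n$ and $z=t-n$. We write $x=[\,t\mid n\,]$, with each weighting displayed as a formal sum of edges. For example,
$$T_{12}=[\,-2\cdot12\mid 34+35+45\,],\qquad N_{12}=[\,34+35+45\mid-2\cdot12\,].$$

**Lemma 2.1.** *The coordinates identify $V$ with the space of pairs $(t,n)$ for which $z$ is regular. If $d$ is the common value of the $z_i$, then*
$$x^2=\frac18\sum_i s_i^2+\frac{d^2}{24}-\frac23\sum_{ij}\bigl(t_{ij}^2+t_{ij}n_{ij}+n_{ij}^2\bigr).\tag{2.1}$$
*The class $\delta_{ij}=[\,ij\mid ij\,]$ satisfies*
$$x\cdot\delta_{ij}=\tfrac14(s_i+s_j)-s_{ij},\qquad \delta_{ij}^2=-1.\tag{2.2}$$

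*Proof.* Let $|w|$ be the total weight of $w$. Let $(Aw)_{ij}=|w|-w_i-w_j+w_{ij}$ be the sum of $w$ over the three edges disjoint from $ij$. The class $\sum(\alpha_{ij}T_{ij}+\beta_{ij}N_{ij})$ has
$$s=(A-2)(\alpha+\beta),\qquad z=-(A+2)(\alpha-\beta).$$
Given any $s$ and any regular $z$, these equations are solved by
$$(\alpha+\beta)_{ij}=\tfrac14(s_i+s_j)-s_{ij},\qquad(\alpha-\beta)_{ij}=\tfrac d{30}-\tfrac13z_{ij}.$$
Indeed, $|\alpha+\beta|=|s|$ and $(\alpha+\beta)_i=\frac12|s|-\frac14s_i$, while $Az=z+\frac d2$.

Regularity imposes four linear conditions. So the image of $V$ in $\mathbb R^{20}$ contains a space of dimension at least 16, and $\dim V=16$ gives the first assertion. Finally,
$$x^2=\tfrac12\sum_{ij}\bigl((\alpha+\beta)_{ij}s_{ij}+(\alpha-\beta)_{ij}z_{ij}\bigr),\qquad x\cdot\delta_{ij}=(\alpha+\beta)_{ij}.$$
These are (2.1) and (2.2). ∎

The group $\mathfrak S=S_5\times\langle\tau\rangle$ acts on $V$ by isometries, with $S_5$ permuting the indices and $\tau$ interchanging $t$ and $n$. It fixes
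$$\Delta=\sum T_{ij}+\sum N_{ij}.$$
All coordinates of $\Delta$ equal 1, and $\Delta^2=20$. The *degree* $x\cdot\Delta$ of $x$ is the sum of its coordinates.

**Lemma 2.2.** *The class $\Delta$ is ample, and its stabilizer in $\mathrm{Aut}(X)$ is $\{1,\tau\}$.*

*Proof.* An irreducible curve other than the twenty has non-negative integer coordinates, not all zero. A single edge is not a regular weighting, so the curve has degree at least 2. Hence $\Delta$ is ample by Nakai's criterion, and the twenty curves are the only curves of degree 1.

Next we show that the $a_i$ are distinct. Suppose $a_1=a_2$. Choose a point of $L_{12}$ with $a_3y_4y_5+a_4y_3y_5+a_5y_3y_4=0$. At this point $y_3y_4y_5\ne0$. The line joining it to $P_{12}$ lies on $H$, and its proper transform has class $\delta_{12}$. This is impossible, because $\delta_{12}^2=-1$.

Let $g$ fix $\Delta$. Then $g$ permutes the twenty curves, whose dual graph is connected and bipartite. After composing with $\tau$ if necessary, $g$ preserves each of the two families. It then fixes $\eta$, so it is a projective automorphism of $H$. It permutes the faces, which are the only planes containing four of the $L_{ij}$. The only linear relation among the $y_i$ is $\sum y_i=0$, so $g$ is a permutation $\sigma$ of the coordinates. Invariance of $H$ gives $a_{\sigma(i)}=ca_i$ for a constant $c$.

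Since the $a_i$ are distinct, every cycle of $\sigma$ has length equal to the order of $c$. So either $\sigma=1$, or $\sigma$ is a 5-cycle and $c$ is a primitive fifth root of unity. In the second case $g$ multiplies the holomorphic 2-form, written as a Poincaré residue, by $c^{\pm1}$. The rational transcendental lattice is an irreducible Hodge structure, so it becomes a vector space over $\mathbb Q(c)$. Its rank 6 is not divisible by 4, a contradiction. ∎

In particular, $\mathrm{Aut}(X)$ acts faithfully on $V$.

**Lemma 2.3.** *For $x\in V$ we have $p_{ij}(x)=(ij)x+2(x\cdot\delta_{ij})\delta_{ij}$.*

*Proof.* Take $ij=12$, so that the projection is $(y_3:y_4:y_5)$. The preimage of the line $y_3=0$ consists of $T_{13}$, $T_{23}$ and three chains joining them:
$$N_{45},\qquad N_{25}+T_{34}+N_{15},\qquad N_{24}+T_{35}+N_{14}.$$
The curves $T_{13}$ and $T_{23}$ map onto the line and are interchanged by $p_{12}$. The chains are contracted to three different points, so $p_{12}$ preserves each chain and reverses it.

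The same applies to $y_4=0$ and $y_5=0$. Hence $p_{12}$ acts as $(12)$ on the eighteen curves other than $T_{12},N_{12}$. By Lemma 2.1 these span $\delta_{12}^\perp$. So $(12)\circ p_{12}$ is either the identity or the reflection in $\delta_{12}$. It is not the identity, because $p_{12}$ does not fix $\Delta$, by Lemma 2.2. ∎

Put $C_{ij}=p_{ij}(N_{ij})$. This is a smooth rational curve, the conic residual to $2L_{ij}$ in the plane tangent to $H$ along $L_{ij}$. Its class is $N_{ij}+2\delta_{ij}$. For example,
$$C_{12}=[\,2\cdot12+34+35+45\mid0\,].$$

## 3. Elliptic pencils

We need the pencils called type 2 and type 3 in [DK]. We describe one of each, and the others are obtained by renumbering. An effective divisor with the same coordinates as a fibre is itself a fibre, so the lists below are checked by adding coordinates.

**Type 2.** There are 15 such pencils, one for each pair of disjoint edges of $K_5$. For the pair $12,34$ take the cycle
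$$F=T_{13}+N_{45}+T_{23}+N_{15}+T_{24}+N_{35}+T_{14}+N_{25}.$$
It is a fibre of type $I_8$, with class $[\,2\cdot12+2\cdot34\mid13+14+23+24\,]$. The cycles
$$T_{15}+N_{34}+T_{25}+C_{34},\qquad T_{35}+N_{12}+T_{45}+C_{12}$$
are fibres of type $I_4$. The curves $N_{13},N_{14},N_{23},N_{24}$ are sections.

**Type 3.** There are 30 such pencils, one for each pair of adjacent edges. For the pair $12,13$ take
$$F'=2(T_{14}+N_{23}+T_{15})+N_{24}+N_{25}+N_{34}+N_{35}.$$
It is a fibre of type $I_2^*$, with class $[\,2\cdot12+2\cdot13+2\cdot45+24+25+34+35\mid0\,]$. The divisor
$$2T_{23}+N_{14}+N_{15}+N_{45}+C_{45}$$
is a fibre of type $I_0^*$. There are also three fibres with two components:
$$C_{12}+C_{13},\qquad N_{12}+p_{12}(C_{23}),\qquad N_{13}+p_{13}(C_{23}).$$
To see the second, note that $F'\cdot\delta_{12}=0$ by (2.2). Lemma 2.3 then shows that $p_{12}$ carries $C_{12}+C_{23}=(12)F'$ to the class $F'$. The third follows by symmetry. The curves $T_{24},T_{25},T_{34},T_{35}$ are sections.

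## 4. Birational involutions of a Hessian quartic

Let $\mathcal R\subset V$ be the set of the following 64 classes. It is invariant under $\mathfrak S$.

- The ten classes $\delta_{ij}$.
- The 30 *squares* $[\,ij+kl\mid ik+jl\,]$, with $i,j,k,l$ distinct. Each of the 15 quadrilaterals in $K_5$ carries two squares, interchanged by $\tau$.
- The 24 *pentagons* $[\,w\mid0\,]$ and $[\,0\mid w\,]$, where $w$ is the sum of the edges of one of the twelve 5-cycles in $K_5$.

We attach an automorphism to each kind.

**(i) Projections.** Lemma 2.3 gives
$$p_{ij}(\Delta)=\Delta+4\delta_{ij}.\tag{4.1}$$

**(ii) Inversions of type 2.** For a square $q=[\,ij+kl\mid ik+jl\,]$, let $f_q$ be the inversion of the pencil of type 2 attached to $ij,kl$. As zero section take $N_{il}$ or $N_{jk}$; either choice will do. Put $g_q=f_q\circ p_{ij}\circ p_{kl}$. We claim that
$$g_q(\Delta)=\Delta+cq\quad\text{with }c>0.\tag{4.2}$$

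We may take $q=[\,12+34\mid13+24\,]$, with zero section $N_{14}$. This section meets $T_{25}$ and $T_{35}$. By (7), $f_q$ permutes the components of $F$, preserves the four curves $T_{i5}$, and interchanges $N_{12}$ with $C_{12}$ and $N_{34}$ with $C_{34}$.

By Lemma 2.3, $p_{12}p_{34}$ permutes the components of $F$ and permutes the $T_{i5}$. It sends $N_{12},N_{34},N_{23}$ to $C_{12},C_{34},N_{14}$.

Thus $g_q$ permutes the fourteen curves consisting of the components of $F$, the $T_{i5}$, $N_{12}$ and $N_{34}$. It also sends $N_{23}$ to $N_{14}$. It follows that $g_q(\Delta)-\Delta$ is orthogonal to these fourteen curves and to $N_{14}$. Its only possible nonzero coordinates are therefore $t_{12},t_{34},n_{13},n_{24},n_{23}$. Regularity forces $n_{23}=0$ and makes the other four equal, so $g_q(\Delta)=\Delta+cq$. Since $g_q\ne1,\tau$, Lemma 2.2 and (5) give $g_q(\Delta)\cdot\Delta>20$. Hence $c>0$.

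**(iii) Inversions of type 3.** Let $\phi$ be the inversion of $|F'|$ with zero section $T_{25}$. By (7) it preserves all ten curves $N_{ij}$, and also $T_{14},T_{15},T_{23},T_{25}$ and $C_{12}$.

A class orthogonal to the first fourteen of these curves has $n=0$, and its $t$ is supported on $12,24,45,35,13,34$. Subtracting a multiple of $C_{12}$ removes $t_{34}$, and regularity then leaves a multiple of
$$\pi=[\,12+24+45+35+13\mid0\,].$$
We have $\pi\cdot C_{12}=\pi\cdot(N_{12}+2\delta_{12})=0$ and $C_{12}^2=-2$. So the fifteen curves span $\pi^\perp$.

As $\phi\ne1$, it acts on $V$ as the reflection in $\pi$. We denote it by $\phi_\pi$. By (2.1), $\pi^2=-\frac23$, and therefore
$$\phi_\pi(\Delta)=\Delta+15\pi.\tag{4.3}$$

The group $S_5$ is transitive on the pairs consisting of a pencil of type 3 and one of its four listed sections. Since the action on $V$ is faithful, these pairs give exactly twelve inversions $\phi_\pi$, one for each pentagon $\pi=[\,w\mid0\,]$.

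## 5. The cone dual to the twenty curves

Let $\mathcal C\subset V$ be the cone of classes whose coordinates are all non-negative. Put
$$k=[\,3\cdot14+2\cdot23+2\cdot25\mid12+24\,],\qquad b=[\,2\cdot14+2\cdot25+13+23\mid12\,].$$

**Lemma 5.1.** *The cone $\mathcal C$ is generated by $\mathcal R$ and the $\mathfrak S$-orbits of $C_{14}$, $k$ and $b$.*

*Proof.* Let $h$ span an extremal ray. Then every class supported on the nonzero coordinates of $h$ is a multiple of $h$. Since $V$ has codimension 4 in $\mathbb R^{20}$, at most five coordinates of $h$ are nonzero.

If $t_{ij}$ and $n_{ij}$ are both positive, then $h$ is a multiple of $\delta_{ij}$. Otherwise $t$ and $n$ are the positive and negative parts of $z$. The graph $\Gamma$ of edges with $z_{ij}\neq0$ then has at most five edges, and every regular weighting supported on $\Gamma$ is a multiple of $z$.

Suppose $d=0$. Then $\Gamma$ has no vertex of valency 1, so it is a triangle, is a 5-cycle, or contains a quadrilateral. An odd cycle carries no nonzero weighting with $d=0$. A quadrilateral carries the alternating weighting $\pm1$. So $h$ is a multiple of a square.

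Suppose $d\neq0$. Using $\tau$ and scaling, we may assume $d=2$. Every vertex lies on an edge of $\Gamma$. The graph is not bipartite, because the two parts would have the same number of vertices. So either $\Gamma$ is a 5-cycle, and $h$ is a pentagon, or $\Gamma$ contains a triangle.

In the latter case the two remaining vertices are covered by at most two further edges. If they are joined to each other, one of them has valency 1. The joining edge then has weight 2, and no other edge meets it. If they are not joined, each is attached to the triangle by one edge of weight 2, either at the same vertex or at different vertices. In each of these three cases the equations $z_i=2$ determine the weights on the triangle. Up to renumbering they give $C_{14}$, $k$ and $b$ respectively. ∎

**Proposition 5.2.** *Let $x\in V$ satisfy $x^2=20$. Suppose that all coordinates of $x$ are at least 1, and that $x\cdot r\geq0$ for all $r\in\mathcal R$. Then $x=\Delta$.*

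*Proof.* We have $x-\Delta\in\mathcal C$. The identities
$$C_{14}=2\delta_{14}+N_{14},\qquad k=3\delta_{14}+2N_{14}+T_{35}$$
show that $x$ is non-negative on the orbits of $C_{14}$ and $k$. If it is also non-negative on the orbit of $b$, Lemma 5.1 gives $x\cdot(x-\Delta)\ge0$. This says $x\cdot\Delta\le20$, and so $x=\Delta$ by (5).

Assume, then, that $x$ is negative somewhere on the orbit of $b$. The hypotheses are invariant under $\mathfrak S$, so we may suppose that the minimum of $x$ on this orbit is
$$x\cdot b=-m<0.$$
We shall correct $x$ by multiples of $\delta_{14}$ and $\delta_{25}$ to make it non-negative on $\mathcal C$, and derive a contradiction.

Let a prime denote the action of $(12)(45)$, which fixes $b$. Put
$$u_1=\delta_{13},\qquad u_2=[\,13+25\mid12+35\,],\qquad u_3=\tfrac12\bigl((34)b-b\bigr)=\tfrac12[\,13+24-14-23\mid0\,].$$
Then $x\cdot u_i\ge0$ and $x\cdot u_i'\geq0$. For $i=1,2$ this is a hypothesis, and for $i=3$ it follows from the minimality of $x\cdot b$. We also need the pentagon and the square
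$$\pi_0=[\,13+23+25+45+14\mid0\,],\qquad q_0=[\,14+25\mid12+45\,].$$

*Step 1. We have $x\cdot u_i+x\cdot u_j'\ge m$ for all $i,j$.*

We must show that $x\cdot(b+u_i+u'_j)\ge0$. By symmetry we may assume $i\le j$. For $i=j=1$ we have $b+u_1+u_1'=T_{45}+2\pi_0$.

In the other five cases the class $b+u_i+u_j'$ has $d=2$ and positive degree. Its square is computed from (2.1) in the table below, where $Q=\sum(t^2+tn+n^2)$ and the unlisted $t$-coordinates vanish.

| $i,j$ | $t_{14},t_{25},t_{13},t_{23},t_{15},t_{24}$ | $n$ | $s_1,\dots,s_5$ | $Q$ | square |
|---|---|---|---|---|---|
| $1,2$ | $3,2,2,2,0,0$ | $2\cdot12+13+34$ | $8,6,6,4,2$ | $29$ | $1/3$ |
| $1,3$ | $2,\frac32,\frac32,\frac32,\frac12,0$ | $12+13$ | $6,4,4,2,2$ | $29/2$ | $0$ |
| $2,2$ | $3,3,2,2,0,0$ | $3\cdot12+34+35$ | $8,8,6,4,4$ | $37$ | $0$ |
| $2,3$ | $2,\frac52,\frac32,\frac32,\frac12,0$ | $2\cdot12+35$ | $6,6,4,2,4$ | $20$ | $1/3$ |
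| $3,3$ | $\frac32,\frac32,1,1,\frac12,\frac12$ | $12$ | $4,4,2,2,2$ | $8$ | $1/3$ |

All five squares are non-negative, so (5) completes Step 1.

We can therefore choose real numbers $\mu,\nu$ with
$$0\le\mu\le\min_i x\cdot u_i,\qquad0\le\nu\le\min_j x\cdot u_j',\qquad\mu+\nu=m.$$
Put $\bar x=x-2\mu\,\delta_{14}-2\nu\,\delta_{25}$.

*Step 2. The class $\bar x$ is non-negative on $\mathcal C$.*

By (2.2), $b\cdot\delta_{14}=b\cdot\delta_{25}=-\frac12$. Hence $\bar x\cdot b=0$.

Each class $h$ in the next table has exactly one nonzero coordinate outside the support of $b$, and that coordinate is positive. The last column is computed from (2.2).

| $h$ | coordinate outside the support of $b$ | $\bar x\cdot h$ |
|---|---|---|
| $\pi_0,\ q_0$ | $t_{45},\ n_{45}$ | $x\cdot h$ |
| $\delta_{12}$ | $t_{12}$ | $x\cdot h-m$ |
| $u_1,\ u_2,\ u_3$ | $n_{13},\ n_{35},\ t_{24}$ | $x\cdot h-\mu$ |
| $u_1',\ u_2',\ u_3'$ | $n_{23},\ n_{34},\ t_{15}$ | $x\cdot h-\nu$ |
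| $\delta_{14},\ C_{14},\ k$ | $n_{14},\ t_{35},\ n_{24}$ | $x\cdot h+2\mu$ |
| $\delta_{25},\ C_{25},\ k'$ | $n_{25},\ t_{34},\ n_{15}$ | $x\cdot h+2\nu$ |

Every entry of the last column is non-negative. In the second row this holds because
$$x\cdot\delta_{12}-m=x\cdot(b+\delta_{12})=x\cdot(N_{45}+2q_0).$$
In the other rows it follows from what we have already shown.

The middle column lists all fifteen coordinates outside the support of $b$. So any $y\in\mathcal C$ is a non-negative combination of these fifteen classes, plus a class supported on the support of $b$. By regularity the latter is a real multiple of $b$. Thus $\bar x\cdot y\ge0$.

*Step 3. The contradiction.*

Apply Step 2 to $y=x-\Delta$. Since $x\cdot\delta_{ij}\ge0$ and $\Delta\cdot\delta_{ij}=2$, we get
$$20-x\cdot\Delta\ \ge\ 2\mu(x\cdot\delta_{14}-2)+2\nu(x\cdot\delta_{25}-2)\ \ge\ -4m=4\,x\cdot b.$$
Hence $x\cdot(\Delta+4b)\le20$.

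On the other hand, $b\cdot\Delta=7$, and $b^2=-\frac53$ by (2.1). So $\Delta+4b$ has positive degree and square $\frac{148}3>20$. By (5), $x\cdot(\Delta+4b)>20$, a contradiction. ∎

## 6. Automorphisms of a general Hessian quartic surface

For each of the 15 quadrilaterals in $K_5$, choose one of its two squares $q$. The choice is arbitrary. The fifteen classes of type (3a) in [DK] are one such choice, and their images under $\tau$ are the classes of type (3b).

**Theorem 6.1** (Dolgachev–Keum). *Let $X$ be the minimal resolution of the Hessian $H$ of a nonsingular cubic surface with a Sylvester pentahedron, and suppose that $X$ has Picard number 16. Then $\mathrm{Bir}(H)=\mathrm{Aut}(X)$ is generated by:*

- *the Enriques involution $\tau$;*
- *the ten projections $p_{ij}$;*
- *the fifteen inversions $f_q$ of elliptic pencils of type 2;*
- *the twelve inversions $\phi_\pi$ of elliptic pencils of type 3.*

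*Proof.* Let $G$ be the subgroup they generate. For every $r\in\mathcal R$ there is an element $g_r\in G$ with
$$g_r(\Delta)=\Delta+c_rr,\qquad c_r>0.$$
Indeed, (4.1)–(4.3) provide such an element for at least one of $r$ and $\tau(r)$, and composing with $\tau$ gives one for the other.

Let $\gamma\in\mathrm{Aut}(X)$. Choose $g\in G$ so that $x=g\gamma(\Delta)$ has the least possible degree. This is possible because the degrees are positive integers. For every $r\in\mathcal R$,
$$x\cdot\Delta\ \le\ g_r^{-1}(x)\cdot\Delta\ =\ x\cdot\Delta+c_r\,(x\cdot r),$$
so $x\cdot r\ge0$. The class $x$ is integral and ample, so its coordinates are at least 1. Also $x^2=20$.

Proposition 5.2 now gives $x=\Delta$. By Lemma 2.2, $g\gamma\in\{1,\tau\}$, and hence $\gamma\in G$. ∎

## References

[AD] D. Allcock and I. Dolgachev, *The tetrahedron and automorphisms of Enriques and Coble surfaces of Hessian type*, Ann. H. Lebesgue 3 (2020), 1133–1159.

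[Do] I. Dolgachev, *Salem numbers and Enriques surfaces*, arXiv:1601.04222.

[DK] I. Dolgachev and J. Keum, *Birational automorphisms of quartic Hessian surfaces*, Trans. Amer. Math. Soc. 354 (2002), 3031–3057. Numbering follows arXiv:math/0103186.

[Ko] S. Kondō, *The automorphism group of a generic Jacobian Kummer surface*, J. Algebraic Geom. 7 (1998), 589–609.

[MO] S. Mukai and H. Ohashi, *The automorphism groups of Enriques surfaces covered by symmetric quartic surfaces*, arXiv:1507.00682.

[PS] I. Piatetski-Shapiro and I. Shafarevich, *A Torelli theorem for algebraic surfaces of type K3*, Math. USSR Izv. 5 (1971), 547–588.

[Sh] I. Shimada, *On an Enriques surface associated with a quartic Hessian surface*, Canad. J. Math. 71 (2019); arXiv:1701.00580.

[Si] J. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Graduate Texts in Math. 151, Springer, 1994.
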